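\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\val}{\operatorname{val}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Sz}{\operatorname{Sz}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{On a Valency Formula for Saxl Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bases, Saxl Graphs, Valencies, Subdegrees, Frobenius Groups}

\begin{document}

\begin{abstract}
The Saxl graph of a permutation group joins two points whenever the identity is the only element fixing both. Chen and Huang determined the valency of this graph for every finite primitive group whose point stabiliser is a Frobenius group with cyclic kernel. We give a short, self-contained proof of their formula, based on a single double count. The same count gives all the subdegrees with their multiplicities. As an application of the argument, we extend the formula to primitive groups whose point stabiliser has cyclic Sylow subgroups.
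\end{abstract}

\maketitle

\section{Introduction}

A set of points is a \textit{base} for a finite permutation group $G\le\operatorname{Sym}(\Omega)$ if no non-identity element of $G$ fixes all of them; see \cite{BC} for a survey. To study bases of size two, Burness and Giudici \cite{BG} defined the \textit{Saxl graph} $\Sigma(G)$, whose vertices are the points of $\Omega$ and whose edges are the two-element bases. If $G$ is transitive with point stabiliser $H\ne1$, then every vertex has the same valency $\val(G,H)$, namely the number of points lying in regular orbits of $H$.

One reason for computing this number is that any two vertices have a common neighbour as soon as $\val(G,H)>\frac12|\Omega|$. Burness and Giudici conjectured that common neighbours always exist when $G$ is primitive and has a base of size two. Burness and Huang \cite{BHsol} proved this for almost simple groups with soluble stabilisers, while Rizzoli and Thomas \cite{RT} have recently found counterexamples to the general statement.

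Recall that $H$ is a \textit{Frobenius group} with \textit{complement} $L$ if $1<L<H$ and $L\cap L^h=1$ whenever $h\in H\setminus L$. Its \textit{kernel} $K$ consists of $1$ and the elements lying in no conjugate of $L$, and $H=K{:}L$. When $K$ is cyclic, so is $L$ (see Lemma~\ref{lemma Frobenius}). Our purpose is to give a simpler proof of the following theorem of Chen and Huang \cite[Theorem 1]{CH}, in which $\mu$ is the classical M\"obius function.

\begin{theorem}[Chen--Huang]\label{thm main}
Let $G$ be a finite primitive group whose point stabiliser $H=K{:}L$ is a Frobenius group with cyclic kernel $K$ and complement $L=\langle y\rangle$. Then
\[
\val(G,H)=|G:H|+|K|-1+\frac{|K|}{|L|}\sum_{d\in\pi(L)}\mu(d)\,|N_G(\langle y^{|L|/d}\rangle)|,
\]
where $\pi(L)$ denotes the set of divisors of $|L|$ greater than $1$.
\end{theorem}

The proof is in Section~\ref{section proof}. There we also recover the fuller statement \cite[Theorem 4.3]{CH}, which lists all the subdegrees and their multiplicities (see Theorem~\ref{thm subdegrees}).

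The proof in \cite{CH}, which is the only earlier one known to us, counts the elements $g\in G$ for which $H\cap H^g$ \emph{equals} a prescribed subgroup. It transfers each of these counts from $H$ to $L$, with a separate argument for the subgroup $L$ itself, and evaluates them by M\"obius inversion. It then subtracts their total from $|G|$ and rearranges the resulting double sum. We ask only whether $d$ \emph{divides} $|H\cap H^g|$. One double count answers this question for every $d>1$, and the $d$-th answer is the $d$-th term of the formula, up to a constant. So the transfer lemma, the exact counts and the final rearrangement are all avoided.

The ingredients are not new. Lemma~\ref{lemma cyclic} is essentially \cite[Lemma 4.1]{CH}, and we reprove it in a few lines. The double count is a form of the standard count of the fixed points of a subgroup, which also underlies \cite[Lemma 3.6]{CH} and the probabilistic method of Liebeck and Shalev \cite{LS}. The idea of recovering orbits from fixed points goes back to Burnside's marks \cite{Burnside}; for the computation of subdegrees, see Ivanov, Klin, Tsaranov and Shpektorov \cite{IKTS}.

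Our argument makes little use of the Frobenius property, and in Section~\ref{section Sylow} we apply it to a larger class of stabilisers. By a theorem of H\"older, Burnside and Zassenhaus \cite[10.1.10]{Robinson}, the hypothesis on $H$ below holds whenever all Sylow subgroups of $H$ are cyclic.

\begin{theorem}\label{thm Sylow}
Let $G$ be a finite primitive group with point stabiliser $H=K{:}L\ne1$, where $K$ and $L$ are cyclic of coprime orders. For each divisor $d$ of $|L|$, let $L_d$ be the subgroup of order $d$ in $L$ and put $c_d=|K:C_K(L_d)|$. Then
\[
\val(G,H)=\sum_{d\mid|L|}\mu(d)\,c_d\left(\frac{c_d\,|N_G(L_d)|}{|H|}-1\right).
\]
\end{theorem}

\subsection*{Notation}

Groups act on the right, $A^g=g^{-1}Ag$, and $H_\beta$ is the stabiliser in $H$ of a point $\beta$. If $L=\langle y\rangle$ and $d$ divides $|L|$, then $L_d=\langle y^{|L|/d}\rangle$. As in \cite{CH}, we write $m(G,H,n)$ for the number of orbits of $H$ of length $n$.

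\section{Preliminaries}

\subsection{The M\"obius function}

We need just one property of $\mu$: for every positive integer $n$,
\begin{equation}\label{eq mu}
\sum_{d\mid n}\mu(d)=
\begin{cases}
1&\text{if $n=1$,}\\
0&\text{if $n>1$.}
\end{cases}
\end{equation}

\subsection{Frobenius groups with cyclic kernel}

The following facts are standard.

\begin{lemma}\label{lemma Frobenius}
Let $H=K{:}L$ be a Frobenius group with cyclic kernel $K$.
\begin{enumerate}[{\indent\rm (i)}]
\item The group $L$ is cyclic, and its order is coprime to $|K|$.
\item If $d\in\pi(L)$, then $H$ has exactly $|K|$ cyclic subgroups of order $d$, and each is conjugate to $L_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $1\ne k\in K$, then $C_L(k)\le L\cap L^k=1$. So $L$ acts semiregularly on $K\setminus\{1\}$, and $|L|$ divides $|K|-1$. Also $L$ acts faithfully on a subgroup of prime order of $K$, whose automorphism group is cyclic. This gives (i).

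By (i), an element of order $d$ lies outside $K$, and hence in a conjugate of $L$. There are $|H:L|=|K|$ such conjugates, any two of them meet trivially, and each has a unique subgroup of order $d$. This gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{section proof}

Let $G\le\operatorname{Sym}(\Omega)$ and $H=G_\alpha$ be as in Theorem~\ref{thm main}. Each point $\beta$ equals $\alpha^g$ for exactly $|H|$ elements $g\in G$, and for these we have $H_\beta=H\cap H^g$.

\begin{lemma}\label{lemma cyclic}
If $g\in G\setminus H$, then $H\cap H^g$ is cyclic of order dividing $|L|$.
\end{lemma}

\begin{proof}
A subgroup of $H$ of order dividing $|K|$ has trivial image in $H/K$, by coprimality. So it lies in the cyclic group $K$ and is determined by its order. Now let $A=K\cap H^g$. Both $A^{g^{-1}}$ and $A^h$, for $h\in H$, are subgroups of $H$ of order $|A|$, so they equal $A$. Thus $A$ is normal in $\langle H,g\rangle$, which is $G$ by primitivity. Since $A$ fixes $\alpha$, it fixes every point, so $A=1$. Hence $H\cap H^g$ embeds in $H/K\cong L$.
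\end{proof}

For each divisor $d$ of $|L|$, let $n_d$ be the number of points $\beta\ne\alpha$ such that $d$ divides $|H_\beta|$. In particular, $n_1=|G:H|-1$.

\begin{lemma}\label{lemma count}
If $d\in\pi(L)$, then $n_d=\dfrac{|K|}{|L|}\,|N_G(L_d)|-|K|$.
\end{lemma}

\begin{proof}
We count the triples $(A,B,g)$ such that $A$ and $B$ are cyclic subgroups of order $d$ in $H$, $g\in G$ and $A^g=B$. By Lemma~\ref{lemma Frobenius}(ii), there are $|K|^2$ choices for $(A,B)$, and each of them allows $|N_G(L_d)|$ choices for $g$.

If instead we choose $g$ first, then $B$ can be any cyclic subgroup of order $d$ in $H\cap H^g$, and $B$ determines $A$. For $g\in H$ there are $|K|$ choices. For $g\notin H$, by Lemma~\ref{lemma cyclic}, there is one choice if $d$ divides $|H\cap H^g|$ and none otherwise. Therefore
\begin{equation}\label{eq count}
|K|^2\,|N_G(L_d)|=|K|\,|H|+n_d\,|H|,
\end{equation}
and we divide by $|H|=|K||L|$.
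\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The neighbours of $\alpha$ are the points $\beta\ne\alpha$ with $|H_\beta|=1$. So \eqref{eq mu} and Lemma~\ref{lemma cyclic} give
\begin{equation}\label{eq sieve}
\val(G,H)=\sum_{\beta\ne\alpha}\ \sum_{d\mid|H_\beta|}\mu(d)=\sum_{d\mid|L|}\mu(d)\,n_d.
\end{equation}
The term with $d=1$ is $|G:H|-1$, and Lemma~\ref{lemma count} gives the others. As $\sum_{d\in\pi(L)}\mu(d)=-1$, this is the required formula.
\end{proof}

The numbers $n_d$ also determine the remaining subdegrees.

\begin{thm}[Chen--Huang]\label{thm subdegrees}
Under the hypotheses of Theorem~\ref{thm main}, every non-regular orbit of $H$ on $\Omega\setminus\{\alpha\}$ has length $d|K|$ for some proper divisor $d$ of $|L|$. For each such divisor,
\[
m(G,H,d|K|)=
\begin{cases}
\dfrac{1}{d|L|}\displaystyle\sum_{e\mid d}\mu(e)\,|N_G(\langle y^{d/e}\rangle)|&\text{if $d>1$,}\\[4mm]
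\dfrac{|N_G(L)|}{|L|}-1&\text{if $d=1$.}
\end{cases}
\]
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{lemma cyclic}. Put $t=|L|/d>1$, so that the orbit of $\beta\ne\alpha$ has length $d|K|$ exactly when $|H_\beta|=t$. By \eqref{eq mu}, the sum of $\mu(e)$ over all $e$ with $te$ dividing $|H_\beta|$ is $1$ in this case and $0$ otherwise. Every such $e$ divides $d$, and $L_{te}=\langle y^{d/e}\rangle$. Summing over $\beta\ne\alpha$ and using Lemma~\ref{lemma count}, we get
\[
d|K|\cdot m(G,H,d|K|)=\sum_{e\mid d}\mu(e)\,n_{te}
=|K|\sum_{e\mid d}\mu(e)\left(\frac{|N_G(\langle y^{d/e}\rangle)|}{|L|}-1\right).
\]
By \eqref{eq mu}, the terms $-1$ cancel unless $d=1$.
\end{proof}

\section{Stabilisers with Cyclic Sylow Subgroups}\label{section Sylow}

To extend the argument, we replace Lemma~\ref{lemma Frobenius}(ii) by Hall's theorem \cite[9.1.7]{Robinson}: in a finite soluble group, every $\pi$-subgroup lies in a conjugate of any given Hall $\pi$-subgroup, for any set of primes $\pi$.

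\begin{proof}[Proof of Theorem \ref{thm Sylow}]
The proof of Lemma~\ref{lemma cyclic} used only that $G$ is primitive and that $K$ and $L$ are cyclic of coprime orders. So that lemma and \eqref{eq sieve} still hold.

Let $d$ divide $|L|$. By Hall's theorem, the subgroups of order $d$ in $H$ are the conjugates of $L_d$. An element $k\in K$ normalising $L_d$ centralises it, since $[k,L_d]\le K\cap L_d=1$. Hence $N_H(L_d)=C_K(L_d)L$, and there are $c_d$ conjugates. The count that gave \eqref{eq count} now gives
\[
c_d^{\,2}\,|N_G(L_d)|=c_d\,|H|+n_d\,|H|,
\]
and this includes the case $d=1$. Substituting for $n_d$ in \eqref{eq sieve} completes the proof.
\end{proof}

\begin{example}
We take the group-theoretic data from \cite{Atlas}.
\begin{enumerate}[{\indent\rm (i)}]
\item Let $G=\M_{23}$ and $H=23{:}11$. Then $n_1=40319$ and $|N_G(L)|=55$, so $n_{11}=92$. Thus $\val(G,H)=40227=159\,|H|$, in agreement with the computation reported in \cite[Section 5]{BHprod}.
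\item Let $G=\Sz(8){:}3$ and $H=3\times(5{:}4)$. This stabiliser is not a Frobenius group, but Theorem~\ref{thm Sylow} applies with $|K|=15$ and $|L|=4$. Here $|G:H|=1456$, $c_2=5$ and $|N_G(L_2)|=192$, so $\val(G,H)=1455-75=23\,|H|$.
\end{enumerate}
\end{example}

\end{document}
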